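\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\sd}{\mathsf{sd}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{Minimax rates of entropy estimation via a single Chebyshev expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n\gtrsim\frac{k}{\log k}$ independent draws from a distribution on $k$ symbols, the optimal worst-case mean-square error for estimating its entropy is of order
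\[
\Big(\frac{k}{n\log k}\Big)^2+\frac{\log^2k}{n},
\]
and with fewer draws it stays bounded away from zero. We give a short, self-contained proof of this theorem of Wu and Yang. Both directions come from the Chebyshev series of $x\log x$. The lower bound uses explicit stick-breaking priors, and needs neither duality nor concentration. The upper bound uses the unbiased estimator of one partial sum of the series, adapting a recent quantum estimator of Chen, Gao and Wang. The sample is never Poissonized or split.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that $X_1,\dots,X_n$ are drawn independently from an unknown distribution $P=(p_1,\dots,p_k)$ on $[k]=\{1,\dots,k\}$, and let $N_i$ count the occurrences of the symbol $i$. We wish to estimate the entropy
\[
H(P)=\sum_{i=1}^k\phi(p_i),\qquad \phi(x)\triangleq x\log\frac1x,\quad \phi(0)\triangleq0.
\]
The benchmark is the minimax risk
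\[
R^*(k,n)\triangleq\inf_{\hat H}\sup_{P}\E_P\big[(\hat H-H(P))^2\big],
\]
where $P$ ranges over all distributions on $[k]$ and $\hat H$ over all functions of the sample. The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[Wu and Yang \cite{WY16}]
\label{thm:main}
For all $k\ge2$ and $n\ge1$,
\begin{equation}
\Big(\frac{k}{n\log k}\wedge1\Big)^2+\frac{\log^2k}{n}
\;\lesssim\; R^*(k,n)\;\lesssim\;
\Big(\frac{k}{n\log k}\Big)^2+\frac{\log^2k}{n}.
\label{eq:main}
\end{equation}
In particular, $R^*(k,n)\asymp(\frac{k}{n\log k})^2+\frac{\log^2k}{n}$ when $n\gtrsim\frac{k}{\log k}$, and $R^*(k,n)\gtrsim1$ when $n\lesssim\frac{k}{\log k}$.
\end{theorem}

The two inequalities in \eqref{eq:main} follow from Propositions \ref{prop:lb1}--\ref{prop:ub} below. Their proofs use only elementary probability, the Fourier series of $\log(1-\cos\theta)$, and Cauchy's estimate for Taylor coefficients. The papers cited below are cited for credit, and none of their results is assumed.

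\subsection{Previous results}

\paragraph{The minimax rate}
Paninski \cite{Pan04} showed that $o(k)$ observations suffice for consistent estimation, and Valiant and Valiant \cite{VV10,VV11} located the threshold at $\frac{k}{\log k}$. Theorem \ref{thm:main} was proved in \cite{WY16}, and its upper bound was obtained independently by Jiao, Venkat, Han and Weissman \cite{JVHW15}. An exposition is given in \cite{WY20}. These proofs build on the pairing of polynomial approximation with moment matching developed for Gaussian models in \cite{LNS99,CL11}.

Both halves of the proof in \cite{WY16} start by passing to a Poisson sample size. The lower bound then enlarges the model to unnormalized vectors, obtains priors by duality, and conditions them on concentration events. It also requires a lower bound for polynomial approximation of the logarithm, which is derived from direct and converse theorems of approximation theory. The upper bound splits the sample in order to classify the symbols as rare or frequent, and analyzes a different estimator on each class. A third estimator, the empirical entropy, covers very large $n$.

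\paragraph{Recent developments}
The closest precedent for our upper bound is the work of Chen, Gao and Wang \cite{CGW26} on the von Neumann entropy. They truncate the Chebyshev series of $\phi$ at a high degree, estimate the truncation without bias, and control the variance by a quantum Hoeffding decomposition together with derivative bounds. Our estimator is the classical counterpart of theirs, and we follow their plan of analysis. Their variance bound holds for all quantum states and leads to a sample size nearly quadratic in the dimension, so it does not yield Theorem \ref{thm:main}. We show that in the classical setting a much shorter calculation gives the sharp rate.

On the converse side, explicit moment-matching pairs have been built from Laguerre polynomials \cite{VV10} and, for R\'enyi entropy, from Lagrange interpolation weights \cite{Wan26}. The latter argument still passes through the Poisson model and the concentration of the functional under the prior.

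\subsection{Polynomial approximation by a Chebyshev series}

The Chebyshev coefficients of $\phi$ beyond the linear term have a constant sign and are of order $m^{-3}$. This one fact drives both bounds.

For the upper bound, truncation at degree $M$ has error $O(M^{-2})$ on all of $[0,1]$, so $M\asymp\sqrt{n\log k}$ gives the desired bias. Estimating a polynomial of this degree inflates the variance by a factor $e^{O(M^2/n)}$, which is a small power of $k$ and does no harm. Hence all symbols can be treated alike.

For the lower bound we keep the principle of matching about $\log k$ moments, and simplify its implementation in three ways.
\begin{itemize}
\item The moment-matching pair has trigonometric densities, and the gap in $\phi$ is read off from the series.
\item The random distribution is generated by stick-breaking. It is exactly normalized, its mean entropy has a closed form, and a sample of fixed size is a function of independent blocks.
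\item The two mixtures are so close that comparing expectations is enough. The entropy need not concentrate under either prior.
\end{itemize}
The ingredients are classical. The densities are modulations of Jackson's kernel \cite[Chapter 7]{DL93}, and Chebyshev coefficients of constant sign have long been used to bound approximation errors from below \cite{NR76}. Stick-breaking is standard in Bayesian nonparametrics \cite{Set94} and underlies Bayesian entropy estimators \cite{APP14}. Comparing the means of an estimator under two priors is also the starting point of \cite{CL11}. We are not aware of an earlier use of this combination for Theorem \ref{thm:main}.

\paragraph{Notations}
Logarithms are natural, and $k\ge2$ throughout. We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The minimum of $a$ and $b$ is $a\wedge b$. The binary entropy is $h(u)=\phi(u)+\phi(1-u)$, total variation is $\TV(Q,Q')=\frac12\|Q-Q'\|_1$, and $\sd$ denotes standard deviation. The average of a function $g$ over $[-\pi,\pi]$ is $\avg{g}$.

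\section{Chebyshev expansion}
\label{sec:series}

Let $T_m$ be the polynomial of degree $m$ with $T_m(\cos\theta)=\cos m\theta$. For $m\ge2$ put
\[
f_m(x)\triangleq1-T_m(1-x),\qquad
c_m\triangleq\frac{2}{m^3-m}=\frac1{(m-1)m}-\frac1{m(m+1)},
\]
and let $\beta\triangleq\log2-\frac32$. Then $0\le f_m\le2$ on $[0,2]$, and
\begin{equation}
\frac2{m^3}\le c_m\le\frac3{m^3},\qquad \sum_{m>M}c_m=\frac1{M(M+1)}\quad(M\ge1).
\label{eq:cm}
\end{equation}
The following expansion is known \cite{WBS14,CGW26}; Appendix \ref{app:series} gives its short derivation.

\begin{lemma}
\label{lmm:series}
For $0\le x\le2$, with uniform convergence,
\begin{equation}
\phi(x)=\beta x+\sum_{m\ge2}c_mf_m(x).
\label{eq:series}
\end{equation}
\end{lemma}

\section{Minimax lower bound}
\label{sec:lb}

We treat the two terms on the left of \eqref{eq:main} in turn.

\begin{prop}
\label{prop:lb1}
For all $n\ge1$, $R^*(k,n)\gtrsim\frac{\log^2k}{n}$.
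\end{prop}

\begin{prop}
\label{prop:lb2}
For all $n\ge1$, $R^*(k,n)\gtrsim\big(\frac{k}{n\log k}\wedge1\big)^2$.
\end{prop}

Proposition \ref{prop:lb1} is a routine two-point bound, proved in Appendix \ref{app:lb1}. We now describe the priors behind Proposition \ref{prop:lb2}, whose proof is completed in Appendix \ref{app:lb2}.

\subsection{Construction of the priors}
\label{sec:prior}

Let $U$ be a random variable in $[0,1]$ with mean $\mu>0$, and let $U_1,\dots,U_{k-1}$ be independent copies. Each symbol in turn takes a fraction $U_i$ of the remaining mass, and the last symbol takes what is left:
\begin{equation}
p_i=U_i\prod_{j<i}(1-U_j)\quad(i<k),\qquad p_k=\prod_{j<k}(1-U_j).
\label{eq:stick}
\end{equation}
This defines a random probability vector $\sfP$. Define $\sfP'$ in the same way from another variable $U'$ with the same mean $\mu$. Two observations reduce the comparison of these priors to a comparison of $U$ with $U'$.

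\begin{enumerate}
\item \emph{Mean entropy.} By the chain rule, $H(\sfP)=\sum_{i<k}h(U_i)\prod_{j<i}(1-U_j)$. Taking expectations and summing the geometric series gives
\begin{equation}
\E H(\sfP)-\E H(\sfP')=\frac{\E h(U)-\E h(U')}{\mu}\,\big(1-(1-\mu)^{k-1}\big).
\label{eq:gap}
\end{equation}

\item \emph{Law of the sample.} Given the $U_i$, toss independent coins $B_{t,i}\sim\Bern(U_i)$ for $t\in[n]$ and $i<k$. Let $X_t$ be the first $i$ with $B_{t,i}=1$, or $k$ if there is none. Given the $U_i$, the $X_t$ are then independent with law $\sfP$. Unconditionally, the $k-1$ columns $(B_{t,i})_{t\in[n]}$ are independent, with common law
\[
Q\triangleq\E[\Bern(U)^{\otimes n}].
\]
Define $Q'$ likewise. Total variation is subadditive over products and does not increase under maps. Hence the samples $X$ and $X'$ arising from the two priors satisfy
\begin{equation}
\TV(\mathrm{law}(X),\mathrm{law}(X'))\le k\,\TV(Q,Q').
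\label{eq:tv}
\end{equation}
\end{enumerate}

It remains to find $U,U'$ with $\E h(U)-\E h(U')\gtrsim\mu$ and $Q$ very close to $Q'$, with $\mu$ as large as possible. Lemmas \ref{lmm:pair} and \ref{lmm:tv} in Appendix \ref{app:lb2} do this.

\section{Optimal estimator via Chebyshev truncation}
\label{sec:ub}

For a polynomial $f(x)=\sum_la_lx^l$ of degree at most $n$, the usual unbiased estimator of $\sum_if(p_i)$ is
\begin{equation}
\hat F(f)\triangleq\sum_{i=1}^k\sum_la_l\binom{N_i}{l}\Big/\binom nl .
\label{eq:F}
\end{equation}
By Lemma \ref{lmm:series}, $H(P)=\beta+\sum_{m\ge2}c_m\sum_if_m(p_i)$. We keep the terms up to degree $M$ and estimate each of them by \eqref{eq:F}. Precisely, for $n\ge\log k$ let
\begin{equation}
\hat H\triangleq\beta+\sum_{m=2}^Mc_m\hat F(f_m),\qquad M\triangleq\Big\lceil\tfrac18\sqrt{n\log k}\Big\rceil\le n.
\label{eq:H}
\end{equation}
In the degenerate case $n<\log k$, let $\hat H\triangleq0$. The following guarantee is proved in Appendix \ref{app:ub}.

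\begin{prop}
\label{prop:ub}
For all $n\ge1$ and all distributions $P$ on $[k]$,
\[
\E_P\big[(\hat H-H(P))^2\big]\lesssim\Big(\frac{k}{n\log k}\Big)^2+\frac{\log^2k}{n}.
\]
\end{prop}

\begin{remark}
The estimator \eqref{eq:H} has the form $\sum_i\psi(N_i)$ for a single function $\psi$, so Theorem \ref{thm:main} also holds when estimators are restricted to functions of the counts. The degree $M$ is much larger than the logarithmic degree used in \cite{WY16,JVHW15}. Our aim is a short proof of the rate, and we make no claim to match the running time or the practical accuracy of those estimators.
\end{remark}

\appendix

\section{Proof of the Chebyshev expansion}
\label{app:series}

\begin{proof}[Proof of Lemma \ref{lmm:series}]
Both sides of \eqref{eq:series} vanish at $x=0$. Otherwise write $x=1-\cos\theta$ with $0<\theta\le\pi$. Since $2x=|1-e^{\ii\theta}|^2$, the power series of $\log(1-z)$ gives
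\[
\log\frac1x=\log2+2\sum_{m\ge1}\frac{\cos m\theta}{m}.
\]
Multiply by $1-\cos\theta$ and use $2\cos\theta\cos m\theta=\cos(m-1)\theta+\cos(m+1)\theta$. For $m\ge2$ the coefficient of $\cos m\theta$ becomes $\frac2m-\frac1{m-1}-\frac1{m+1}=-c_m$, and
\begin{equation}
\phi(1-\cos\theta)=\log2-1-\beta\cos\theta-\sum_{m\ge2}c_m\cos m\theta .
\label{eq:cos}
\end{equation}
This is \eqref{eq:series}, because $\log2-1=\beta+\sum_{m\ge2}c_m$. Uniform convergence follows from \eqref{eq:cm}.
\end{proof}

\section{Proof of the lower bound}
\label{app:lb}

Fix an estimator $\hat H$ and let $R$ be its worst-case risk. Clipping does not increase the risk, so we may assume that $0\le\hat H\le\log k$. For every $P$,
\begin{equation}
|\E_P\hat H-H(P)|\le\sqrt R,\qquad \var_P(\hat H)\le R.
\label{eq:bv}
\end{equation}

\subsection{Proof of Proposition \ref{prop:lb1}}
\label{app:lb1}

\begin{proof}
We use the same family as \cite{WY16}, namely $P_q=(\frac q{k-1},\dots,\frac q{k-1},1-q)$. For $0<q\le\frac13$,
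\[
\frac{d}{dq}H(P_q)=\log\frac{(k-1)(1-q)}{q}\ge\log k.
\]
Take $a=\frac16$ and $b=\frac16+\frac1{6\sqrt n}$. Then $\chi^2(P_b\|P_a)=\frac{(b-a)^2}{a(1-a)}=\frac1{5n}$, so the $\chi^2$-divergence between the $n$-fold products is $(1+\frac1{5n})^n-1\le\frac14$. By the Cauchy--Schwarz inequality (the Hammersley--Chapman--Robbins argument), $|\E_{P_b}\hat H-\E_{P_a}\hat H|\le\frac12\sd_{P_a}(\hat H)$. Together with \eqref{eq:bv}, this gives
\[
\frac{\log k}{6\sqrt n}\le H(P_b)-H(P_a)\le\frac52\sqrt R.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:lb2}}
\label{app:lb2}

We need two lemmas, which are proved in Appendix \ref{app:lemmas}. The second is a Bernoulli analogue of \cite[Lemma 3]{WY16}.

\begin{lemma}
\label{lmm:pair}
Let $L\ge1$ be an integer and $0<\Delta\le\frac1{250}$. There are random variables $U,U'\in[0,2\Delta]$ whose first $L$ moments agree and whose common mean $\mu$ satisfies
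\[
\mu\ge\frac{\Delta}{L^2},\qquad \E h(U)-\E h(U')\ge\frac{\mu}{125}.
\]
\end{lemma}

\begin{lemma}
\label{lmm:tv}
If moreover $\Delta\le\frac{L}{250n}$, then the laws $Q,Q'$ of Section \ref{sec:prior} satisfy $\TV(Q,Q')\le20^{-L}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:lb2}]
If $n>k^2$, then $\frac{k}{n\log k}\lesssim\frac{\log k}{\sqrt n}$ and Proposition \ref{prop:lb1} suffices. So let $n\le k^2$, and apply the lemmas with
\[
L=\lceil15\log k\rceil,\qquad \Delta=\frac{L}{250(n+L)},\qquad\text{so that}\quad \mu\ge\frac1{250L(n+L)}.
\]
Since $1-(1-\mu)^{k-1}\ge1-e^{-k\mu/2}\ge\frac14(k\mu\wedge1)$, the identity \eqref{eq:gap} gives
\[
\E H(\sfP)-\E H(\sfP')\ge\frac{k\mu\wedge1}{500}.
\]
By \eqref{eq:tv} and Lemma \ref{lmm:tv}, the means of $\hat H$ under the two priors differ by at most $k\,20^{-L}\log k\le k^220^{-L}$. By \eqref{eq:bv}, each of them is within $\sqrt R$ of the corresponding mean entropy. Therefore
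\begin{equation}
2\sqrt R\ge\frac{k\mu\wedge1}{500}-k^220^{-L}.
\label{eq:lb}
\end{equation}
To see that the last term is negligible, note that $5^L\ge k^{24}\ge10^6k^4$ and $4^L\ge L^2$, while $n+L\le2Lk^2$. Thus
\[
k^220^{-L}\le\frac1{10^6L^2k^2}\le\frac{\mu}{1000}\le\frac{k\mu\wedge1}{1000}.
\]
So \eqref{eq:lb} yields $\sqrt R\gtrsim k\mu\wedge1$. Finally, $k\mu\gtrsim\frac{k}{n\log k}\wedge\frac{k}{\log^2k}\gtrsim\frac{k}{n\log k}\wedge1$.
\end{proof}

\subsection{Proof of Lemmas}
\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lmm:pair}]
Consider the Fej\'er kernel
\[
K(\theta)\triangleq\Big|\sum_{j=0}^{L-1}e^{\ii j\theta}\Big|^2=\sum_{|j|<L}(L-|j|)e^{\ii j\theta}=\frac{1-\cos L\theta}{1-\cos\theta}.
\]
Since $0\le K\le K(0)=L^2$ and $\avg K=L$, we have $\kappa\triangleq\avg{K^2}\le L^3$. The function $K^2$ is even and has nonnegative Fourier coefficients, supported on $|j|<2L$. Hence
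\begin{equation}
g(\theta)\triangleq K(\theta)^2\cos3L\theta=\sum_{L<m<5L}b_m\cos m\theta,\qquad b_m\ge0,\qquad\sum_mb_m=g(0)=L^4.
\label{eq:g}
\end{equation}
As $|g|\le K^2$ and $\avg g=0$, the functions $(K^2-g)/\kappa$ and $(K^2+g)/\kappa$ are probability densities relative to the uniform law on $[-\pi,\pi]$. Let $U$ and $U'$ be the variable $\Delta(1-\cos\theta)$, with $\theta$ drawn from the first and the second density respectively.

By \eqref{eq:g}, $g$ is orthogonal to every polynomial in $\cos\theta$ of degree at most $L$. So the first $L$ moments of $U$ and $U'$ agree, and their mean is
\[
\mu=\frac\Delta\kappa\avg{K^2(1-\cos\theta)}=\frac\Delta\kappa\avg{K(1-\cos L\theta)}=\frac{\Delta L}{\kappa}\ge\frac{\Delta}{L^2}.
\]
Next, $\phi(\Delta x)=\Delta\phi(x)+x\phi(\Delta)$, and the linear term does not contribute to the difference of means. By \eqref{eq:cos}, \eqref{eq:g} and \eqref{eq:cm},
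\[
\E\phi(U)-\E\phi(U')=-\frac{2\Delta}{\kappa}\avg{g(\theta)\,\phi(1-\cos\theta)}
=\frac\Delta\kappa\sum_mb_mc_m\ge\frac\Delta\kappa\cdot\frac{2L^4}{(5L)^3}=\frac{2\mu}{125}.
\]
Finally, $u-u^2\le\phi(1-u)\le u$ on $[0,1]$, so
\[
\E\phi(1-U)-\E\phi(1-U')\ge-\E U^2\ge-2\Delta\mu\ge-\frac\mu{125}.
\]
Adding the last two displays completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm:tv}]
Write $\Bern(u)=\delta_0+u(\delta_1-\delta_0)$ and expand the product. This gives $\Bern(u)^{\otimes n}=\sum_{l=0}^nu^l\sigma_l$, where the signed measures $\sigma_l$ do not depend on $u$, and $\|\sigma_l\|_1\le\binom nl2^l\le(2en/l)^l$ for $l\ge1$. The terms with $l\le L$ cancel in $Q-Q'$, and $|\E U^l-\E U'^l|\le(2\Delta)^l$ for the others. Since $4e/250<1/20$,
\[
\|Q-Q'\|_1\le\sum_{l>L}\Big(\frac{4en\Delta}{L}\Big)^l\le\sum_{l>L}20^{-l}\le20^{-L}.\qedhere
\]
\end{proof}

\section{Proof of the upper bound}
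\label{app:ub}

We use two lemmas, proved after the proposition. The first comes from Hoeffding's decomposition \cite{Hoe48} and is the classical form of the reduction in \cite{CGW26}. The second is a Bernstein-type inequality. It replaces the derivative bounds for the whole truncated series in \cite[Lemma 2.1]{CGW26}; we only need to handle one Chebyshev polynomial at a time.

\begin{lemma}
\label{lmm:var}
For every polynomial $f$ of degree at most $n$, $\E\hat F(f)=\sum_if(p_i)$ and
\[
\var\,\hat F(f)\le\sum_{j=1}^n\binom nj^{-1}\sum_{i=1}^kp_i^j\Big(\frac{f^{(j)}(p_i)}{j!}\Big)^2 .
\]
\end{lemma}

\begin{lemma}
\label{lmm:cauchy}
For $0\le p\le1$ and integers $m,j\ge1$,
\[
p^{j/2}\,\frac{|T_m^{(j)}(1-p)|}{j!}\le\Big(\frac{em}{j}\Big)^j .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:ub}]
If $n<\log k$, the error of $\hat H=0$ is at most $\log k\lesssim\frac{k}{\log^2k}\le\frac{k}{n\log k}$. So let $n\ge\log k$.

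\paragraph{Bias}
By Lemmas \ref{lmm:series} and \ref{lmm:var} and by \eqref{eq:cm},
\[
|\E\hat H-H(P)|=\sum_{m>M}c_m\sum_if_m(p_i)\le\frac{2k}{M^2}\lesssim\frac{k}{n\log k}.
\]

\paragraph{Variance}
Fix $2\le m\le M$. Then $m\le2(M-1)\le\frac14\sqrt{n\log k}$, so $y\triangleq e^2m^2/n\le\frac12\log k$. We apply Lemma \ref{lmm:var} to $f_m$.

For the term $j=1$, the formula $T_m'(\cos\theta)=m\frac{\sin m\theta}{\sin\theta}$ shows that $|f_m'|\le m^2$ on $[0,1]$, while Lemma \ref{lmm:cauchy} gives $pf_m'(p)^2\le e^2m^2$. This term is therefore at most $(m^4\wedge e^2km^2)/n$.

By Lemma \ref{lmm:cauchy} and $\binom nj\ge(n/j)^j$, the terms $j\ge2$ add up to at most
\[
k\sum_{j\ge2}\Big(\frac jn\Big)^j\Big(\frac{em}{j}\Big)^{2j}=k\sum_{j\ge2}\frac{y^j}{j^j}\le ky^2e^y\lesssim\frac{k^{3/2}m^4}{n^2}.
\]

Standard deviation is subadditive, $c_m\le3m^{-3}$ and $M\le n$. Hence
\[
\sd(\hat H)\le\sum_{m=2}^Mc_m\,\sd\,\hat F(f_m)
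\lesssim\frac1{\sqrt n}\sum_{m\ge2}\Big(\frac1m\wedge\frac{\sqrt k}{m^2}\Big)+\frac{k^{3/4}}{n}\sum_{m=2}^M\frac1m
\lesssim\frac{\log k}{\sqrt n}+\frac{k^{3/4}\log n}{n},
\]
where the first sum was split at $m=\sqrt k$. If $n\le k^2$, the last term is $\lesssim\frac{k}{n\log k}$. If $n>k^2$, it is at most $n^{-5/8}\log n\lesssim\frac{\log k}{\sqrt n}$. Adding the squared bias and the variance proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm:var}]
Let $Y_{t,i}=\mathbf 1\{X_t=i\}$. The ratio $\binom{N_i}l/\binom nl$ is the average of $\prod_{t\in A}Y_{t,i}$ over the $l$-subsets $A$ of $[n]$. Substitute $Y_{t,i}=p_i+(Y_{t,i}-p_i)$ and expand. A given $j$-set lies in a fraction $\binom lj/\binom nj$ of the sets $A$, and $\sum_la_l\binom ljp_i^{l-j}=f^{(j)}(p_i)/j!\triangleq\gamma_{j,i}$. Therefore
\[
\hat F(f)=\sum_{S\subseteq[n]}\binom n{|S|}^{-1}Z_S,\qquad
Z_S\triangleq\sum_{i=1}^k\gamma_{|S|,i}\prod_{t\in S}(Y_{t,i}-p_i).
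\]
Here $Z_\emptyset=\sum_if(p_i)$. Each $Z_S$ depends only on $(X_t)_{t\in S}$ and has mean zero in each of these variables, so the $Z_S$ are orthogonal. In particular $\E\hat F(f)=Z_\emptyset$.

Now let $|S|=j\ge1$. The variable $Z_S$ is obtained from $W_S\triangleq\sum_i\gamma_{j,i}\prod_{t\in S}Y_{t,i}$ by subtracting the mean over $X_t$, successively for each $t\in S$. Each such step is an orthogonal projection in $L^2$. The products in $W_S$ are indicators of disjoint events, so
\[
\E Z_S^2\le\E W_S^2=\sum_i\gamma_{j,i}^2\,p_i^j.
\]
Summing over the $\binom nj$ sets of each size $j\ge1$ gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm:cauchy}]
We may assume $p>0$. Let $z=1-p+\sqrt p\,\zeta$, where $\zeta\in\mathbb C$ and $|\zeta|=\rho$, and write $z=\cos w$ with $w\in\mathbb C$. For $a>0$ and $u\in\mathbb C$,
\[
|a+u|\le\frac{a^2+|a+u|^2}{2a}=a+\operatorname{Re}u+\frac{|u|^2}{2a}.
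\]
Apply this to $1-z=p-\sqrt p\,\zeta$ and to $1+z=(2-p)+\sqrt p\,\zeta$. The real parts cancel and $p\le2-p$, so
\[
2\cosh(\operatorname{Im}w)=2\big|\sin\tfrac w2\big|^2+2\big|\cos\tfrac w2\big|^2=|1-z|+|1+z|\le2+\rho^2\le2\cosh\rho .
\]
Thus $|\operatorname{Im}w|\le\rho$ and $|T_m(z)|=|\cos mw|\le e^{m\rho}$. By Cauchy's estimate, the coefficient of $\zeta^j$ in $T_m(1-p+\sqrt p\,\zeta)$ is at most $e^{m\rho}\rho^{-j}$ in absolute value. Take $\rho=j/m$.
\end{proof}

\end{document}
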